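\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\tM}{\widetilde M}

\title{A sharp bicommutant theorem for ultraproducts and coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
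We compute the relative bicommutant of a separable subalgebra of an arbitrary
ultraproduct of \cstar-algebras, or of the corona of an arbitrary $\sigma$-unital
\cstar-algebra, and prove a distance formula with optimal constants.
Voiculescu's bicommutant theorem holds in such an algebra if and only if the algebra
is prime. In particular, Pedersen's question on simple coronas has a positive answer.
\end{abstract}
\maketitle

By a theorem of Voiculescu (\cite[Corollary~1.9]{Voi}), a separable unital
subalgebra\footnote{Subalgebras are \cstar-subalgebras, a unital subalgebra contains the
unit of the ambient algebra, and ideals are closed and two-sided. We write $\tM$ for $M$
if $M$ is unital and for its unitization otherwise. Unless stated otherwise,
ultraproducts are taken along a nonprincipal ultrafilter $\cU$ on $\bbN$.}
of the Calkin algebra can be recovered from its relative commutant.
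Farah proved the same for ultraproducts of primitive \cstar-algebras
(\cite[Theorem~1]{Far}). In 1988 Pedersen had asked whether it holds in every simple
corona $\cM(B)/B$ of a $\sigma$-unital algebra $B$ (\cite[Remark~10.11]{PedC}).
Giordano and Ng confirmed this for stable $B$ (\cite{GN}), and Kucerovsky and Mathieu
treated the coronas of separable, simple, nuclear algebras (\cite{KM}).
Both papers depend on the theory of absorbing extensions.

Ultraproducts and coronas of $\sigma$-unital algebras are \emph{countably degree-1
saturated} (\cite{FH}; see \S\ref{S.Approx}). We determine the relative bicommutant
in every algebra with this property, with no assumption on its ideals, and we also estimate
\[
\delta_M(b,A):=\sup\{\|[x,b]\|: x\in A'\cap M,\ \|x\|\leq 1\}.
\]
Recall that a \cstar-algebra is \emph{antiliminal} if it has no nonzero liminal ideal.

\begin{theorem}\label{T1}
Let $M$ be a countably degree-1 saturated \cstar-algebra and let $A$ be a separable
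unital subalgebra of $\tM$. Then
\[
(A'\cap M)'\cap M=M\cap\bigcap_{P\in\Prim(\tM)}(A+P).
\]
More precisely, for $b\in M$ and $d:=\sup_{P\in\Prim(\tM)}\dist(b,A+P)$ we have
\[
\tfrac23\, d\leq \delta_M(b,A)\leq 2d,
\]
and $\delta_M(b,A)=2d$ if $M$ is antiliminal.
Neither constant can be improved, even for ultrapowers of primitive algebras.
\end{theorem}

\begin{corollary}\label{C.Prime}
A countably degree-1 saturated \cstar-algebra $M$ is prime if and only if
$(A'\cap M)'\cap M=A$ for every separable subalgebra $A$ (assumed unital if $M$ is unital).
In this case all such $A$ and all $b\in M$ satisfy
\[
\tfrac23\dist(b,A+\bbC1)\leq\delta_M(b,A)\leq 2\dist(b,A+\bbC1),
\]
with equality on the right if $M$ has no projection $p\neq0$ with $pMp=\bbC p$.
\end{corollary}

This contains \cite[Theorem~1]{Far}, since an ultraproduct of primitive algebras is
primitive and $A\subseteq\overline A^{\rm WOT}\cap M\subseteq (A'\cap M)'\cap M$ in every
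faithful representation of $M$. It also answers Pedersen's question in full.

\begin{corollary}\label{C.Corona}
Let $B$ be a $\sigma$-unital, non-unital \cstar-algebra with corona $Q=\cM(B)/B$.
Suppose that $B$ or $Q$ is prime (for example, simple). Then every separable unital
subalgebra $A$ of $Q$ satisfies $(A'\cap Q)'\cap Q=A$, and
\[
\dist(b,A)=\tfrac12\max\{\|[x,b]\|: x\in A'\cap Q,\ \|x\|\leq1\}\qquad\text{for all }b\in Q.
\]
\end{corollary}

Behind these results is a statement that requires neither saturation nor separability.
For a unital subalgebra $A$ of a unital \cstar-algebra $B$ and $b\in B$ let
\[
\Delta_B(b,A):=\inf_{F,\e}\ \sup\{\|[x,b]\|: x\in B,\ \|x\|\leq 1,\
\max_{a\in F}\|[x,a]\|\leq\e\},
\]
where $F\subseteq A$ is finite and $\e>0$. This is the seminorm $d_{an}$ of Hadwin and
Shen (\cite{HS}), and its kernel is Hadwin's \emph{approximate double commutant} of $A$ in $B$.
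An ideal $I$ is \emph{primal} (\cite{AB}) if whenever finitely many ideals have zero
product, one of them is included in $I$. Primitive ideals are primal, and $\{0\}$ is primal
exactly when $B$ is prime.

\begin{theorem}\label{T.Approx}
Let $A$ be a unital subalgebra of a unital \cstar-algebra $B$, let $b\in B$, and let
$D:=\sup\{\dist(b,A+I): I\text{ is a primal ideal of }B\}$. Then
\[
\tfrac23 D\leq\Delta_B(b,A)\leq 2D,
\]
and $\Delta_B(b,A)=2D$ if $B$ is antiliminal.
\end{theorem}

A relative bicommutant always includes the center $Z(B)$, and our last theorem says when this
is the only obstruction. Following \cite{H3}, a unital $B$ is \emph{centrally prime} if for
all positive contractions $x,y$ with $xBy=\{0\}$ there is $e\in Z(B)$ such that
$x\leq e$ and $y\leq 1-e$.

\begin{theorem}\label{T.Center}
For a unital \cstar-algebra $B$ the following are equivalent.
\begin{enumerate}
\item $B$ is centrally prime.
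\item $\dist(b,\cst(A,Z(B)))\leq\frac{15}2\Delta_B(b,A)$ for all unital subalgebras $A$
and all $b\in B$.
\item $\{b\in B:\Delta_B(b,A)=0\}=\cst(A,Z(B))$ for all separable unital subalgebras $A$.
\end{enumerate}
If $B$ is countably degree-1 saturated, they are also equivalent to
\begin{enumerate}
\item[(4)] $(A'\cap B)'\cap B=\cst(A,Z(B))$ for all separable unital subalgebras $A$.
\end{enumerate}
If $B$ is a von Neumann algebra then \textup{(2)} holds with $\frac32$ in place of
$\frac{15}2$, and if in addition $B$ has no type~I summand then
$\Delta_B(b,A)=2\dist(b,\cst(A,Z(B)))$.
\end{theorem}

For $B=\cB(H)$ Hadwin showed that the kernel of $\Delta_B(\cdot,A)$ is $A$ (\cite{H1}),
and later that $\dist(b,A)\leq29\Delta_B(b,A)$, even with $x$ restricted to projections
(\cite{H2}). He proved that (1) implies (3) for abelian $A$, and asked for a distance
formula for arbitrary subalgebras of factors (\cite[Question~2]{H3}; see \S\ref{S.Concluding}).
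Distance formulas for AH subalgebras of von Neumann algebras and for AF subalgebras of
primitive algebras, along with further qualitative results, are in \cite{HS}. For properly
infinite factors see also \cite{HMS}. When $A=\bbC1$, the number $\Delta_B(b,A)$ is the norm of an
inner derivation. It was computed by Stampfli for $\cB(H)$ (\cite{St}), by Zsid\'o for von Neumann
algebras (\cite{Zs}), and in terms of primal ideals by Somerset (\cite{So}).

As in \cite{Far}, we use Day's convexity argument to bring operators from an irreducible
representation back into the algebra. We apply it to operators that commute with $A$ only
approximately. Because of this, the only absorption theorem that we need is Voiculescu's
original one on Hilbert space. Ultraproducts of irreducible representations and a compactness
argument in the space of ideals then handle the non-primitive case.

\section{Approximate commutants and saturation}\label{S.Approx}

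Part (2) of the first lemma is a form of Day's argument (\cite{Day}); compare
\cite[Lemma~3.1]{Far}.

\begin{lemma}\label{L.Day}
Let $A$ be a unital subalgebra of $B$ and let $b\in B$.
\begin{enumerate}
\item $\Delta_{B^{\cV}}(b,A)=\Delta_B(b,A)$ for every ultrafilter $\cV$ on any set.
\item $\Delta_B(b,A)\geq\Delta_{\pi(B)''}(\pi(b),\pi(A))$ for every unital representation
$\pi$ of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite $F\subseteq A$ and $\e>0$.

(1) The inequality $\geq$ holds because $B\subseteq B^{\cV}$. Suppose a contraction
$x\in B^{\cV}$ satisfies $\max_{a\in F}\|[x,a]\|\leq\e/2$ and $\|[x,b]\|>r$, and represent it by
contractions $x_\lambda$. For $\cV$-most $\lambda$ we have
$\max_{a\in F}\|[x_\lambda,a]\|\leq\e$ and $\|[x_\lambda,b]\|>r$. This gives $\leq$.

(2) Define $j\colon B\to B\oplus\bigoplus_{a\in F}B$ by
\[
j(x):=\bigl(x,(\e^{-1}[x,a])_{a\in F}\bigr).
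\]
Its range $Y$ is closed, and $j^{**}$ is given by the same formula. Let $T\in B^{**}$ be a
contraction with $\max_{a\in F}\|[T,a]\|\leq\e$. Then $j^{**}(T)$ is in the unit ball of $Y^{**}$,
identified with the weak$^*$-closure of $Y$. By Goldstine's theorem there is a net $(x_\lambda)$
in $B$ such that $\|j(x_\lambda)\|\leq1$ and $x_\lambda\to T$ weak$^*$. The norm is weak$^*$ lower
semicontinuous, so $\liminf_\lambda\|[x_\lambda,b]\|\geq\|[T,b]\|$. Thus
$\Delta_B(b,A)\geq\Delta_{B^{**}}(b,A)$. Finally, the normal extension of $\pi$ identifies
$\pi(B)''$ with a direct summand of $B^{**}$.
\end{proof}

A \emph{degree-1 condition} over $M$ has the form $\|p(\bar x)\|\in K$, where
$K\subseteq\mathbb R$ is compact and $p$ is a $^*$-polynomial of degree one with coefficients in $M$.
The algebra $M$ is \emph{countably degree-1 saturated} if a countable set of such conditions is
satisfied by contractions in $M$ whenever each of its finite subsets is satisfied by contractions
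up to an arbitrarily small error. Ultraproducts have this property
(\cite[Proposition~4.11]{FHS}), and so do coronas of $\sigma$-unital algebras
(\cite[Theorem~1.4]{FH}). The next lemma is the only place where it is used.

\begin{lemma}\label{L.Sat}
If $M$ is countably degree-1 saturated, $A$ is a separable unital subalgebra of $\tM$, and
$b\in M$, then $\delta_M(b,A)=\Delta_{\tM}(b,A)$ and the supremum defining $\delta_M(b,A)$ is attained.
\end{lemma}

\begin{proof}
Let $r:=\Delta_{\tM}(b,A)$. Evidently $\delta_M(b,A)\leq r$. Let $(a_n)$ be dense in $A$ and
consider the conditions
\[
\|[x,b]\|\in[r,2\|b\|],\qquad \|[x,a_n]\|=0\quad(n\in\bbN).
\]
These are conditions over $M$, since subtracting a scalar from $a_n$ does not change them.
Any finitely many of them are approximately satisfied by a contraction $x\in\tM$. If $(e_\lambda)$ is
an approximate unit of $M$ and $c\in\tM$, then $[x,c]\in M$ and hence
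$[xe_\lambda,c]=x[e_\lambda,c]+[x,c]e_\lambda\to[x,c]$. So $x$ can be taken in $M$.
By saturation some contraction in $M$ satisfies all the conditions.
\end{proof}

\section{Operators on Hilbert space}\label{S.Hilbert}

In this section we prove the two lower estimates for $B=\cB(H)$. We omit the subscript from
$\delta$ when the ambient algebra consists of all operators on a Hilbert space, and we write
$\|\cdot\|_e$ for the essential norm. The idea of the following lemma is in \cite[p.~344]{Arv}.

\begin{lemma}\label{L.Sym}
\begin{enumerate}
\item If $A$ is a unital subalgebra of $\cB(K)$ and $\xi,\eta$ are vectors of norm at most $1$ such that
$(a\xi|\eta)=0$ for all $a\in A$, then $\delta(T,A)\geq2|(T\xi|\eta)|$ for all $T\in\cB(K)$.
\item If $N\subseteq\cB(K)$ is a von Neumann algebra and $T\in\cB(K)$, then on $K\otimes\ell_2$ we
have $\delta(T\otimes1,N\otimes1)\geq2\dist(T,N)$.
\end{enumerate}
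\end{lemma}

\begin{proof}
(1) Let $q$ be the projection onto $\overline{A\xi}$ and $s:=2q-1$. Then $s\in A'$, $s\xi=\xi$ and
$s\eta=-\eta$. Hence $([T,s]\xi|\eta)=2(T\xi|\eta)$.

(2) As $N$ is weak$^*$-closed, $\dist(T,N)$ is the supremum of $|g(T)|$ over normal functionals $g$ of
norm at most $1$ that vanish on $N$. Each such $g$ has the form $((\,\cdot\otimes1)\xi|\eta)$ with
$\|\xi\|,\|\eta\|\leq1$, and (1) applies.
\end{proof}

We use Voiculescu's theorem (\cite{Voi}; see also \cite{Arv}) in the following form.
Let $H$ be separable, let $C$ be a separable unital subalgebra of $\cB(H)$, and let $\sigma$ be a
unital representation of $C$ on a separable (possibly zero) space $K$ that vanishes on $C\cap\cK(H)$.
Put $\rho:=\id\oplus\sigma$. Then there are unitaries $U_n\colon H\oplus K\to H$ such that
$\|U_n\rho(c)U_n^*-c\|\to0$ for all $c\in C$. Conjugating contractions in $\rho(A)'$ by $U_n$, we obtain
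\begin{equation}\label{Eq.Voi}
\Delta_{\cB(H)}(b,A)\geq\delta(\rho(b),\rho(A))
\end{equation}
for every unital subalgebra $A$ of $C$ and every $b\in C$.

The averaging at the end of the next proof follows Christensen's treatment of derivations of injective
and of properly infinite von Neumann algebras (\cite[\S2]{Chr}).

\begin{prop}\label{P.BH}
If $A$ is a unital subalgebra of $\cB(H)$ and $b\in\cB(H)$, then
\begin{enumerate}
\item $\Delta_{\cB(H)}(b,A)\geq2\inf_{a\in A}\|b-a\|_e$, and
\item $\Delta_{\cB(H)}(b,A)\geq\frac23\dist(b,A)$.
\end{enumerate}
\end{prop}

\begin{proof}
The left-hand side is the infimum of its values on separable unital subalgebras of $A$, and the
right-hand sides can only grow when $A$ shrinks. So we may assume that $C:=\cst(A,b)$ is separable.
There is a separable reducing subspace $H_0$ for $C$ such that restriction to $H_0$ preserves
$\|c\|$ and $\|c\|_e$ for all $c\in C$: it suffices that $H_0$ contains sequences of vectors witnessing
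these two quantities for a countable dense set of $c$. Operators on $H_0$ extend by zero to $H$, so
we may assume that $H$ is separable. Let $J:=C\cap\cK(H)$.

By polar decomposition and the GNS construction, each functional $f$ on $C$ that vanishes on $J$ has
the form $(\sigma(\cdot)\xi|\eta)$, where $\sigma$ is a unital representation of $C/J$ on a separable
space and $\|\xi\|=\|\eta\|=\|f\|^{1/2}$.

(1) Choose $f$ of norm at most $1$ that vanishes on $A+J$ and satisfies
$f(b)=\dist(b,A+J)=\inf_{a\in A}\|b-a\|_e$. With $\sigma$ as above, apply
Lemma~\ref{L.Sym}(1) and \eqref{Eq.Voi}.

(2) Choose a functional $f$ on $\cB(H)$ of norm at most $1$ that vanishes on $A$ and satisfies
$f(b)=\dist(b,A)$. Write $f=f_n+f_s$, where $f_n$ is normal and $f_s$ vanishes on $\cK(H)$.
Let $p\in A'$ be the projection onto $\overline{(A\cap J)H}$ and let $\alpha$ be the representation of
$A$ on $(1-p)H$. Then $\alpha$ factors through $A/(A\cap J)\subseteq C/J$. Decompose $\alpha$ into
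countably many cyclic representations and extend the corresponding states to $C/J$. Adding the resulting GNS
representations to a representation associated with $f_s|_C$, we get a unital
representation $\sigma_0$ of $C$ on a separable space $K_0$ such that $\sigma_0$ vanishes on $J$,
$f_s|_C$ is a vector functional of $\sigma_0$, and $\alpha$ is equivalent to a subrepresentation of $\sigma_0|_A$.

Let $\rho:=\id\oplus(\sigma_0\otimes1)$, acting on $H\oplus(K_0\otimes\ell_2)$, and let $N:=\rho(A)''$ and
$T:=\rho(b)$. The functional $\rho(c)\mapsto f(c)$ extends to a normal functional on $\rho(C)''$.
This extension vanishes on $N$, and it has norm at most $1$ by the Kaplansky density theorem.
Thus $\dist(b,A)\leq\dist(T,N)$, and by \eqref{Eq.Voi} it remains to prove that
\[
\dist(T,N)\leq\tfrac32\delta(T,N).
\]

The representation $\sigma_0|_A\otimes1$ contains infinitely many copies of $\alpha$, and so it absorbs
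$\alpha$ up to unitary equivalence. We can therefore identify the space of $\rho$ with
$pH\oplus(K_0\otimes\ell_2)$ in such a way that $\rho(a)=ap\oplus(\sigma_0(a)\otimes1)$ for $a\in A$.
The image of an approximate unit of $A\cap J$ converges strongly to $p\oplus0$. Hence
\[
N=N_1\oplus(N_2\otimes1),
\]
where $N_2=\sigma_0(A)''$ and $N_1$ is the weak closure of the nondegenerate algebra of compact
operators $A\cap J$ on $pH$. In particular $N_1'$ is a countable product of full matrix algebras.
Consequently
\[
S:=N_1'\oplus(1\otimes\cB(\ell_2))\subseteq N'
\]
is the weak closure of an increasing union of finite-dimensional unital subalgebras $S_n$.
Let $R$ be a weak cluster point of the Haar averages $\int_{U(S_n)}uTu^*\,du$. For every unitary
$u\in N'$ we have $\|T-uTu^*\|\leq\delta(T,N)$ and $\delta(uTu^*,N)=\delta(T,N)$. Both the norm and
$\delta(\cdot,N)$ are convex and weakly lower semicontinuous, so
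\[
\|T-R\|\leq\delta(T,N)\qquad\text{and}\qquad\delta(R,N)\leq\delta(T,N).
\]
Since $R\in S'$, we have $R=R_1\oplus(R_2\otimes1)$ with $R_1\in N_1$ and $R_2\in\cB(K_0)$. By
Lemma~\ref{L.Sym}(2),
\[
\dist(R,N)=\dist(R_2,N_2)\leq\tfrac12\delta(R_2\otimes1,N_2\otimes1)\leq\tfrac12\delta(R,N).
\]
Therefore $\dist(T,N)\leq\|T-R\|+\dist(R,N)\leq\frac32\delta(T,N)$.
\end{proof}

\section{Limits of primitive ideals}\label{S.Ideals}

Throughout this section $A$ is a unital subalgebra of $B$ and $b\in B$. We give the set of ideals of $B$
Fell's topology, the weakest one in which $I\mapsto\|c+I\|$ is continuous for every $c\in B$
(see \cite{Arc} for this topology and its relation to primal ideals). It is compact and Hausdorff,
because a pointwise limit of \cstar-seminorms is a \cstar-seminorm. For every nonempty set $Y$ of ideals,
\[
\textstyle\|c+\bigcap Y\|=\sup_{I\in Y}\|c+I\|.
\]
Hence $(I,J)\mapsto I\cap J$ is continuous, and $Y$ has the same intersection as its closure.

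The primal ideals form a closed set. Indeed, if $J_1\cdots J_n=\{0\}$ and $c_k\in J_k\setminus I$ for
$k\leq n$, then the ideals that contain none of $c_1,\dots,c_n$ form a neighbourhood of $I$ with no primal member.

\begin{lemma}\label{L.Closed}
Let $Y$ be a closed set of ideals such that $\bigcap Y=\{0\}$.
\begin{enumerate}
\item Every primal ideal includes a member of $Y$.
\item $\Delta_B(b,A)\leq2\sup_{I\in Y}\dist(b,A+I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose an ideal $P$ includes no member of $Y$. For $I\in Y$ choose a positive $c_I\in I$ with
$\|c_I+P\|=1$. Finitely many of the open sets $\{J:\|c_I+J\|<\frac12\}$, say those indexed by
$I_1,\dots,I_n$, cover $Y$. Let $J_k$ be the ideal generated by $(c_{I_k}-\frac12)_+$. Every member of
$Y$ includes some $J_k$, and so $J_1\cdots J_n=\{0\}$. No $J_k$ is included in $P$, hence $P$ is not primal.

(2) Let $r$ be greater than the supremum. By compactness there is a finite $F\subseteq A$ such that the
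open sets $\{I:\|b-a+I\|<r\}$, for $a\in F$, cover $Y$. If $x$ is a contraction with
$\max_{a\in F}\|[x,a]\|\leq\e$, then $\|[x,b]+I\|\leq2r+\e$ for all $I\in Y$. Thus $\|[x,b]\|\leq2r+\e$.
\end{proof}

For an irreducible representation $\pi$ of $B$ on $H_\pi$ let $J_\pi:=\pi^{-1}(\cK(H_\pi))$, so that
$\|c+J_\pi\|=\|\pi(c)\|_e$. Let $X$ be the closure of $\Prim(B)$ and let $X_e$ be the closure of the set
of all $J_\pi$. Then $\bigcap X=\{0\}$, and $\bigcap X_e$ is the largest liminal ideal of $B$ (\cite[4.2.6]{Dix}).

The function $I\mapsto\dist(b,A+I)$ is in general only upper semicontinuous, so a bound on its values on
$\Prim(B)$ does not automatically extend to $X$. This is the reason for the ultraproduct in the next proof.

\begin{lemma}\label{L.Limit}
We have $\Delta_B(b,A)\geq\frac23\dist(b,A+I)$ for all $I\in X$, and
$\Delta_B(b,A)\geq2\dist(b,A+I)$ for all $I\in X_e$.
\end{lemma}

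\begin{proof}
Let $(\pi_\lambda,H_\lambda)$ be a family of irreducible representations of $B$ and let $\cV$ be an
ultrafilter on its index set. The ultraproduct $\Pi$ of the $\pi_\lambda$ is a representation of $B^{\cV}$ on
$H:=\prod_{\cV}H_\lambda$. By the Kadison transitivity theorem, applied in each coordinate, the unitaries of
$B^{\cV}$ act transitively on the unit sphere of $H$. Thus $\Pi(B^{\cV})''=\cB(H)$, and Lemma~\ref{L.Day} gives
\begin{equation}\label{Eq.Pi}
\Delta_B(b,A)=\Delta_{B^{\cV}}(b,A)\geq\Delta_{\cB(H)}(\Pi(b),\Pi(A)).
\end{equation}

If $I\in X$, choose the family and $\cV$ so that $\lim_{\cV}\ker\pi_\lambda=I$. Then
$\|\Pi(c)\|=\|c+I\|$ for $c\in B$, and the first estimate follows from \eqref{Eq.Pi} and Proposition~\ref{P.BH}(2).

If $I\in X_e$, choose them so that $\lim_{\cV}J_{\pi_\lambda}=I$. Suppose $c\in B$ and $\|c+I\|>r>0$.
For $\cV$-most $\lambda$ there is an orthonormal sequence $(\xi_{\lambda,n})_n$ in $H_\lambda$ such that
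$\|\pi_\lambda(c)\xi_{\lambda,n}\|\geq r$ for all $n$. These sequences define an orthonormal sequence
$(\xi_n)$ in $H$ with $\|\Pi(c)\xi_n\|\geq r$. Therefore $\|\Pi(c)\|_e\geq\|c+I\|$ for all $c\in B$, and the second
estimate follows from \eqref{Eq.Pi} and Proposition~\ref{P.BH}(1).
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T.Approx}}\label{S.Proof}

\begin{proof}[Proof of Theorem~\ref{T.Approx}]
All members of $X$ are primal, and by Lemma~\ref{L.Closed}(1) every primal ideal includes one of them.
Hence $D=\sup_{I\in X}\dist(b,A+I)$, and the two inequalities are Lemma~\ref{L.Limit} and
Lemma~\ref{L.Closed}(2). If $B$ is antiliminal then $\bigcap X_e=\{0\}$. Every primal ideal then includes a
member of $X_e$, and Lemma~\ref{L.Limit} gives $\Delta_B(b,A)\geq2D$.
\end{proof}

The optimality in Theorem~\ref{T1} rests on the following example, which we construct after deducing the theorem.

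\begin{prop}\label{P.Example}
For every $k\geq2$ there are a separable unital subalgebra $A$ of $M=\cB(\ell_2)^{\cU}$ and $b\in M$ such that
\[
\dist(b,A)\geq\tfrac32-\tfrac5k\qquad\text{and}\qquad\delta_M(b,A)^2\leq1+48k^{-1/2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $x\in A'\cap M$ is a contraction then $[x,b]=[x,b-a]$ for all $a\in A$. Hence
$\|[x,b]+P\|\leq2\dist(b,A+P)$ for every $P\in\Prim(\tM)$, and $\delta_M(b,A)\leq2d$.

Apply Theorem~\ref{T.Approx} to $B=\tM$. Since $D\geq d$, Lemma~\ref{L.Sat} gives
$\delta_M(b,A)\geq\frac23d$. If $M$ is antiliminal then so is $\tM$, in which $M$ is an essential ideal, and
$\delta_M(b,A)=2D\geq2d$. Each $A+P$ is closed, so $d=0$ if and only if $b\in\bigcap_P(A+P)$. This yields
the formula for the bicommutant.

The constant $2$ is attained in every antiliminal example, such as the ultrapower of the CAR algebra.
The algebra $\cB(\ell_2)^{\cU}$ is primitive, so $d=\dist(b,A)$ in Proposition~\ref{P.Example}.
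Letting $k\to\infty$ shows that $\frac23$ cannot be increased.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Example}]
Let $\theta:=k^{-1/2}$. Let $(A,\tau)$ be the reduced free product of two copies $L_1$, $L_2$ of $M_k(\bbC)$
with respect to the normalized traces. It acts on the GNS space $H\cong\ell_2$ of the trace $\tau$, with
cyclic vector $\Omega$. This space is spanned by $\Omega$ and the vectors $c_1\cdots c_n\Omega$, where
the $c_j$ have trace zero and come alternately from $L_1$ and $L_2$. Let $E$ be the projection onto
the closed span of the vectors with $c_1\in L_1$. By freeness, $1-E$ projects onto the closed span of the others.
Trace-zero elements of $L_1$ map $(1-E)H$ into $EH$, and those of $L_2$ map $EH$ into $(1-E)H$.
Thus $(1-E)c(1-E)=\tau(c)(1-E)$ for $c\in L_1$ and $EcE=\tau(c)E$ for $c\in L_2$.
For minimal projections $e$ this gives
\begin{equation}\label{Eq.Free}
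\|(1-E)e\|=\theta\quad(e\in L_1),\qquad\|Ee\|=\theta\quad(e\in L_2).
\end{equation}

For $i=1,2$ fix matrix units $(e^i_{mn})$ of $L_i$ and let $P_i$ be the projection onto the
$k$-dimensional space $L_ie^i_{11}\Omega$, which has the orthonormal basis $(\sqrt k\,e^i_{m1}\Omega)_m$.
The states $\varphi_i:=\frac1k\Tr(P_i\,\cdot\,)$ of $\cB(H)$ agree on $A$, since for $a\in A$
\[
\textstyle\varphi_i(a)=\sum_m\tau(e^i_{1m}ae^i_{m1})=\tau(a).
\]
Regard $A$ and
\[
b:=E+P_1-P_2
\]
as lying in $M=\cB(H)^{\cU}$, which acts faithfully on $H^{\cU}$.

For a unitary $v\in A'\cap M$ write $c^v$ for $vcv^*$. Since $P_i$ has finite rank, its range in $H^{\cU}$
is still $L_ie^i_{11}\Omega$. So a vector in the range of $P_i^v$ has the form $vc\Omega$, where $c\in L_i$ is a matrix
of rank at most one. Such a vector is fixed by a minimal projection of $L_i$, because $v$ commutes
with $L_i$. For the same reason \eqref{Eq.Free} holds with $E^w$ in place of $E$ for every unitary $w\in A'\cap M$. Therefore
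\begin{equation}\label{Eq.Orth}
\|(1-E^w)P_1^v\|\leq\theta,\qquad\|E^wP_2^v\|\leq\theta,\qquad\|P_1^vP_2^w\|\leq2\theta
\end{equation}
for all such $v$ and $w$; the third estimate follows from the first two.

With $v=w=1$ we get $\varphi_1(b)\geq2-5\theta^2$ and $\varphi_2(b)\leq-1+5\theta^2$. As
$\varphi_1-\varphi_2$ vanishes on $A$ and has norm at most $2$, it follows that $\dist(b,A)\geq\frac32-5\theta^2$.

Now fix a unitary $u\in A'\cap M$. Then $b-b^u$ is the sum of the self-adjoint contractions
\[
S_1:=E-E^u,\qquad S_2:=P_1-P_1^u,\qquad S_3:=P_2^u-P_2.
\]
By \eqref{Eq.Orth} we have $\|S_1S_2\|\leq4\theta$, $\|S_1S_3\|\leq4\theta$ and $\|S_2S_3\|\leq8\theta$.
The \cstar-identity for the row $(S_1\ S_2\ S_3)$ shows that $\|\sum_iS_i^2\|$ is the norm of the matrix
$(S_iS_j)_{i,j}$, which is at most $1+16\theta$. Hence
\[
\textstyle\|[u,b]\|^2=\|b-b^u\|^2\leq\|\sum_iS_i^2\|+2\sum_{i<j}\|S_iS_j\|\leq1+48\theta.
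\]
By the Russo--Dye theorem the same bound holds for all contractions in $A'\cap M$.
\end{proof}

In this example $A$ and $b$ lie in $\cB(H)$. By Lemmas~\ref{L.Day}(1) and~\ref{L.Sat}, the constant
$\frac23$ is therefore also optimal in Proposition~\ref{P.BH} and in Theorem~\ref{T.Approx}.

\section{Prime algebras and coronas}\label{S.Prime}

We first record how orthogonal ideals enlarge a bicommutant.

\begin{lemma}\label{L.Orth}
Let $x,y$ be positive elements of a unital \cstar-algebra $B$ with $xBy=\{0\}$, and let $A:=\cst(1,x+y)$.
Then $\Delta_B(x,A)=0$. If $I$ is an ideal such that $\|x+I\|=\|y+I\|=1$, then $x\notin A+I$.
\end{lemma}

\begin{proof}
For $z\in B$ the commutators $[z,x]$ and $[z,y]$ lie in orthogonal ideals, so $\|[z,x]\|\leq\|[z,x+y]\|$.
This proves the first assertion. Since $xy=0$, the image of $\cst(1,x,y)$ in $B/I$ is abelian and has characters
that send $(x,y)$ to $(1,0)$ and to $(0,1)$. They agree on $A$ and differ at $x$.
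\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Prime}]
If $M$ is prime then so is $\tM$, and $\{0\}$ is a primal ideal of $\tM$. The estimates follow from
Theorem~\ref{T.Approx} and Lemma~\ref{L.Sat}, applied to $A+\bbC1$. They imply that
$(A'\cap M)'\cap M=(A+\bbC1)\cap M=A$. If $M$ is not antiliminal then it has a nonzero abelian hereditary
subalgebra (\cite[\S\S6.1--6.2]{Ped}). This subalgebra is prime, and therefore equal to $\bbC p=pMp$ for a projection $p$.
In the absence of such projections we thus have equality on the right.

If $M$ is not prime, choose positive $x,y$ of norm one in orthogonal ideals. Let $A$ be $\cst(x+y)$, with
the unit added if $M$ is unital. By Lemma~\ref{L.Orth} with $B=\tM$ and $I=\{0\}$, the element $x$ belongs to
$(A'\cap M)'$ but not to $A$.
\end{proof}

The next lemma uses only standard facts about coronas, and we claim no novelty for it.

\begin{lemma}\label{L.Corona}
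Let $B$ be $\sigma$-unital and non-unital, and let $\dot x,\dot y$ be nonzero elements of $Q=\cM(B)/B$.
If $\dot y=\dot x^*$, or if $B$ is prime, then $\dot xQ\dot y$ is infinite-dimensional.
\end{lemma}

\begin{proof}
We may assume $\|\dot x\|,\|\dot y\|>1$. Choose lifts $x,y\in\cM(B)$, with $y=x^*$ in the first case, and an
approximate unit $(e_n)$ of $B$ with $e_{n+1}e_n=e_n$. For every $k$ both $x(1-e_k)$ and $(1-e_k)y$ have norm
greater than $1$. Since the norm is strictly lower semicontinuous, there are $k_1<m_1<k_2<m_2<\cdots$ such that the
pairwise orthogonal positive contractions $g_n:=e_{m_n}-e_{k_n}$ satisfy $\|xg_n\|>1$ and $\|g_ny\|>1$.

There are contractions $w_n\in\cM(B)$ such that $c_n:=xg_nw_ng_ny\in B$ has norm greater than $1$.
If $y=x^*$, take $w_n=1$. If $B$ is prime, then any two nonempty Jacobson-open subsets of $\Prim(B)$ intersect.
So in some irreducible representation both $xg_n$ and $g_ny$ have norm greater than $1$, and the Kaplansky density theorem provides $w_n$.

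The contractions $g_nw_ng_n$ are pairwise orthogonal, and they annihilate $e_j$ once $k_n>j$. Hence
$\sum_n\lambda_ng_nw_ng_n$ converges strictly for every $\lambda\in\ell_\infty$, and
$c(\lambda):=\sum_n\lambda_nc_n$ belongs to $x\cM(B)y$. Since $c_n\to0$ strictly, after passing to a subsequence
we may assume that $\|c_nc_m^*\|\leq2^{-m-n}$ for $m\neq n$. Then
\[
\|c(\lambda)c_m^*\|\geq|\lambda_m|-2^{-m}\|\lambda\|_\infty.
\]
If $c(\lambda)\in B$ then the left-hand side tends to $0$, and so does $\lambda_m$. Thus the kernel of the linear map
$\lambda\mapsto c(\lambda)+B$ from $\ell_\infty$ into $\dot xQ\dot y$ has infinite codimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Corona}]
By Lemma~\ref{L.Corona}, $Q$ is prime in either case and has no nonzero projection $p$ with $pQp=\bbC p$.
Apply Corollary~\ref{C.Prime}. The maximum is attained by Lemma~\ref{L.Sat}.
\end{proof}

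\section{The center}\label{S.Center}

In this section $A$ is a unital subalgebra of $B$, $b\in B$, and $Z:=Z(B)$. The main point is that
approximability by $A$ can be tested on two ideals at a time.

\begin{lemma}\label{L.Pairs}
If $Y$ is a nonempty closed set of ideals of $B$ and $G=\bigcap Y$, then
\[
\dist(b,A+G)\leq5\sup_{I,J\in Y}\dist(b,A+(I\cap J)).
\]
\end{lemma}

\begin{proof}
Let $r$ be greater than the supremum, and for $a\in A$ let $U_a:=\{I\in Y:\|b-a+I\|<r\}$. The open sets
$U_a\times U_a$ cover $Y\times Y$, so those indexed by some finite $F\subseteq A$ already do.
Let $Y_1,\dots,Y_n$ be the atoms of the Boolean algebra of subsets of $Y$ generated by $\{U_a:a\in F\}$, and let
$I_k:=\bigcap Y_k$. For all $k,l$ there is $a_{kl}\in F$ with $Y_k\cup Y_l\subseteq U_{a_{kl}}$. Thus
\[
\|b-a_{kl}+I_k\|\leq r\qquad\text{and}\qquad\|b-a_{kl}+I_l\|\leq r.
\]

We patch the elements $a_{kk}$ together in $A^{**}\subseteq B^{**}$. Define central projections $z_k\in B^{**}$ and
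$w_k\in A^{**}$ by $I_k^{**}=(1-z_k)B^{**}$ and $(A\cap I_k)^{**}=(1-w_k)A^{**}$. Then $z_k\leq w_k$,
$\|z_kc\|=\|c+I_k\|$ for $c\in B$, and $\|w_kc\|=\|c+I_k\|$ for $c\in A$. Hence
\[
\|w_kw_l(a_{kk}-a_{ll})\|\leq\|a_{kk}-a_{kl}+I_k\|+\|a_{kl}-a_{ll}+I_l\|\leq4r.
\]
Choose orthogonal central projections $v_k\leq w_k$ of $A^{**}$ with sum $\bigvee_kw_k$, and let
$a:=\sum_kv_ka_{kk}$. For each $l$ we have $\|w_l(a-a_{ll})\|\leq4r$, and therefore
\[
\|z_l(b-a)\|\leq\|z_l(b-a_{ll})\|+\|z_lw_l(a_{ll}-a)\|\leq5r.
\]
So $\|z(b-a)\|\leq5r$ for $z:=\bigvee_lz_l$. Since $G=\bigcap_lI_l$, we have $G^{**}=(1-z)B^{**}$.
If $f\in B^*$ vanishes on $A+G$, then its normal extension vanishes on $A^{**}$ and on $G^{**}$, and
$|f(b)|=|f(z(b-a))|\leq5r\|f\|$. The Hahn--Banach theorem completes the proof.
\end{proof}

For a character $t$ of $Z$ let $G_t$ be the ideal of $B$ generated by $\ker t$. It is proper, and every primitive ideal
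includes exactly one $G_t$. The following lemma is a routine use of these ideals, which were introduced by Glimm (\cite{Gl}).

\begin{lemma}\label{L.Glimm}
For $c\in B$ the function $t\mapsto\|c+G_t\|$ is upper semicontinuous. Moreover,
$\dist(b,\cst(A,Z))=\sup_t\dist(b,A+G_t)$.
\end{lemma}

\begin{proof}
Identify $Z$ with the continuous functions on its spectrum. An approximate unit of $\ker t$ is one for $G_t$.
So if $\|c+G_t\|<r$, then $\|hc\|<r$ for some $h\in Z$ equal to $1$ near $t$, and $\|c+G_s\|<r$ for all $s$ near $t$.

The inequality $\geq$ holds because $\cst(A,Z)\subseteq A+G_t$. Let $r$ be greater than the supremum.
By semicontinuity and compactness there are $a_1,\dots,a_n\in A$ and a partition of unity $h_1,\dots,h_n$ in $Z$ such
that $\|b-a_k+G_t\|<r$ whenever $t(h_k)\neq0$. Evaluating in irreducible representations gives
$\|b-\sum_kh_ka_k\|\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Center}]
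The seminorm $\Delta_B(\cdot,A)$ is bounded by $2\|\cdot\|$ and vanishes on the products $az$ for $a\in A$ and $z\in Z$. Hence
\begin{equation}\label{Eq.Upper}
\Delta_B(b,A)\leq2\dist(b,\cst(A,Z)),
\end{equation}
and (2) implies (3). In the saturated case (3) and (4) are equivalent by Lemma~\ref{L.Sat}.

Assume (1) and fix a character $t$ of $Z$. We claim that $P_1\cap P_2$ is primal whenever $P_1$ and $P_2$ are primitive
ideals that include $G_t$. Suppose instead that some finitely many ideals have zero product and none is included in $P_1\cap P_2$.
Let $J_1$ be the product of those not included in $P_1$ and let $J_2$ be the product of the others
(an empty product is $B$). Then $J_1J_2=\{0\}$, and $J_i\not\subseteq P_i$ because $P_i$ is prime. Choose positive
contractions $x\in J_1$ and $y\in J_2$ with $\|x+P_1\|=\|y+P_2\|=1$, and $e\in Z$ with $x\leq e$ and $y\leq1-e$.
Since $e-t(e)1\in P_1\cap P_2$, we get both $t(e)\geq1$ and $t(e)\leq0$. This proves the claim.

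Let $Y$ be the closure of $\{P\in\Prim(B):G_t\subseteq P\}$, so that $\bigcap Y=G_t$. Intersection is continuous and the primal
ideals form a closed set, so $I\cap J$ is primal for all $I,J\in Y$. By Lemma~\ref{L.Pairs} and Theorem~\ref{T.Approx},
\[
\dist(b,A+G_t)\leq5D\leq\tfrac{15}2\Delta_B(b,A).
\]
Now (2) follows from Lemma~\ref{L.Glimm}.

Assume (3), and let $x,y$ be positive contractions with $xBy=\{0\}$. Put $\varphi(t):=\|x+G_t\|$ and $\psi(t):=\|y+G_t\|$.
Suppose both are nonzero at some $t$, and let $x':=x/\varphi(t)$, $y':=y/\psi(t)$ and $A:=\cst(1,x'+y')$.
By Lemma~\ref{L.Orth} we have $\Delta_B(x',A)=0$ and $x'\notin A+G_t\supseteq\cst(A,Z)$, contrary to (3).
Therefore $\varphi\leq1-\psi$. The left-hand side is upper semicontinuous and the right-hand side is lower
semicontinuous, so the Kat\v etov--Tong insertion theorem gives a self-adjoint $e\in Z$ with
$\varphi(t)\leq t(e)\leq1-\psi(t)$ for all $t$. The inequalities $x\leq e$ and $y\leq1-e$ hold in every irreducible
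representation, and (1) follows.

Finally let $B$ be a von Neumann algebra. If $J_1\cdots J_n=\{0\}$ and $z_k$ is the central projection such that $z_kB$ is the weak closure of $J_k$,
then $z_1\cdots z_n=0$. Given $t$, some $k$ has $t(z_k)=0$, and then $J_k\subseteq G_t$. So every $G_t$ is primal, and
$\dist(b,\cst(A,Z))\leq D$ by Lemma~\ref{L.Glimm}. If $B$ has no type~I summand then it is antiliminal, since the support of a nonzero abelian
hereditary subalgebra would be a nonzero abelian projection. Both remaining assertions now follow from
Theorem~\ref{T.Approx} and \eqref{Eq.Upper}.
\end{proof}

\section{Concluding remarks}\label{S.Concluding}

The separability of $A$ cannot be dropped from Corollary~\ref{C.Prime}. The proper unital subalgebra
$\bbC1+\cK(\ell_2)^{\cU}$ of $\cB(\ell_2)^{\cU}$ acts irreducibly on $\ell_2^{\cU}$, and so its relative commutant is trivial.

Hadwin's distance formula for abelian subalgebras of von Neumann algebras uses asymptotically commuting
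projections, and \cite[Question~2]{H3} asks for an analogue for arbitrary subalgebras of a factor.
Theorem~\ref{T.Center} supplies one with contractions (equivalently, by \cite[Remark~1]{H3}, with unitaries).
With projections there is none, as we now show.

\begin{prop}
Let $u_1,u_2$ be the canonical generators of the free group factor $L(F_2)$. Every projection $p\neq0,1$ in
$L(F_2)$ satisfies $\max_i\|[p,u_i]\|\geq\frac1{28}$. Hence a net of projections that asymptotically commutes with
the proper subalgebra $\cst(u_1,u_2)$ asymptotically commutes with all of $L(F_2)$.
\end{prop}

\begin{proof}
We may assume $0<\tau(p)\leq\frac12$, so that $\|p-\tau(p)1\|_2^2\geq\tau(p)/2$. The support of $u_ipu_i^*-p$ has trace
at most $2\tau(p)$, and so $\|[p,u_i]\|_2^2\leq2\tau(p)\|[p,u_i]\|^2$. It remains to apply the Murray--von Neumann inequality
$\|x-\tau(x)1\|_2\leq14\max_i\|[x,u_i]\|_2$ (\cite[\S6.2]{MvN}).
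\end{proof}

Farah suggested approaching Pedersen's question by showing that $(A'\cap C^{**})'\cap C=A$ for unital subalgebras $A$ of
a separable, simple, purely infinite $C$ (\cite[Question~5.2]{Far}). Our proof bypasses that question and does not
answer it. For $b\notin A$, Theorem~\ref{T.Approx} provides contractions $x_n\in C$ that asymptotically commute with $A$
while $\|[x_n,b]\|$ stays away from zero, but it does not prevent $[x_n,b]$ from tending to zero weakly.

We have no reason to believe that the factor $5$ in Lemma~\ref{L.Pairs} is sharp.

\begin{question}
What is the least constant for which Theorem~\ref{T.Center}\textup{(2)} holds in all centrally prime \cstar-algebras?
\end{question}

By Proposition~\ref{P.Example} it is at least $\frac32$.

\begin{thebibliography}{99}

\bibitem{Arc} R.~J. Archbold, \emph{Topologies for primal ideals}, J. London Math. Soc. (2) \textbf{36} (1987), 524--542.

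\bibitem{AB} R.~J. Archbold and C.~J.~K. Batty, \emph{On factorial states of operator algebras. III}, J. Operator Theory \textbf{15} (1986), 53--81.

\bibitem{Arv} W.~Arveson, \emph{Notes on extensions of \cstar-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Chr} E.~Christensen, \emph{Perturbations of operator algebras. II}, Indiana Univ. Math. J. \textbf{26} (1977), 891--904.

\bibitem{Day} M.~M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1} (1957), 509--544.

\bibitem{Dix} J.~Dixmier, \emph{\cstar-algebras}, North-Holland, 1977.

\bibitem{Far} I.~Farah, \emph{A new bicommutant theorem}, Pacific J. Math. \textbf{288} (2017), 69--85.

\bibitem{FH} I.~Farah and B.~Hart, \emph{Countable saturation of corona algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 35--56; arXiv:1112.3898.

\bibitem{FHS} I.~Farah, B.~Hart, and D.~Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014), 477--505.

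\bibitem{GN} T.~Giordano and P.~W. Ng, \emph{A relative bicommutant theorem: the stable case of Pedersen's question}, Adv. Math. \textbf{342} (2019), 1--13.

\bibitem{Gl} J.~Glimm, \emph{A Stone--Weierstrass theorem for \cstar-algebras}, Ann. of Math. (2) \textbf{72} (1960), 216--244.

\bibitem{H1} D.~Hadwin, \emph{An asymptotic double commutant theorem for \cstar-algebras}, Trans. Amer. Math. Soc. \textbf{244} (1978), 273--297.

\bibitem{H2} D.~Hadwin, \emph{Approximately hyperreflexive algebras}, J. Operator Theory \textbf{28} (1992), 51--64.

\bibitem{H3} D.~Hadwin, \emph{Approximate double commutants in von Neumann algebras}, arXiv:1108.5021.

\bibitem{HMS} D.~Hadwin, M.~Ma, and J.~Shen, \emph{Voiculescu's theorem in properly infinite factors}, arXiv:2403.05799.

\bibitem{HS} D.~Hadwin and J.~Shen, \emph{Approximate double commutants and distance formulas}, arXiv:1210.5285.

\bibitem{KM} D.~Kucerovsky and M.~Mathieu, \emph{Double relative commutants in coronas of separable \cstar-algebras}, arXiv:1810.01413.

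\bibitem{MvN} F.~J. Murray and J.~von Neumann, \emph{On rings of operators. IV}, Ann. of Math. (2) \textbf{44} (1943), 716--808.

\bibitem{Ped} G.~K. Pedersen, \emph{\cstar-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{PedC} G.~K. Pedersen, \emph{The corona construction}, Operator Theory: Proceedings of the 1988 GPOTS-Wabash Conference, Pitman Res. Notes Math. Ser., vol. 225, Longman, 1990, pp.~49--92.

\bibitem{So} D.~W.~B. Somerset, \emph{Inner derivations and primal ideals of \cstar-algebras}, J. London Math. Soc. (2) \textbf{50} (1994), 568--580.

\bibitem{St} J.~G. Stampfli, \emph{The norm of a derivation}, Pacific J. Math. \textbf{33} (1970), 737--747.

\bibitem{Voi} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem{Zs} L.~Zsid\'o, \emph{The norm of a derivation in a $\mathrm{W}^*$-algebra}, Proc. Amer. Math. Soc. \textbf{38} (1973), 147--150.

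\end{thebibliography}

\end{document}
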